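# Leonard pairs of q-Racah type in every rank, and a converse to the Krawtchouk construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliev and Terwilliger showed that the Rahman polynomials come from a "rank 2 Leonard pair", and asked for all such pairs in rank $M$. We construct pairs of Racah and $q$-Racah type in every rank, with explicit transition coefficients, recurrences and norms. In rank 2 they satisfy seven-term relations in both the variables and the degrees, and every system of Rahman polynomials is a limit of them. We also prove a converse theorem: in rank $M\ge3$, the transition matrix of every pair in general position is a multivariate Krawtchouk matrix.

## 1. The problem and previous results

We work over $\mathbb C$. Fix $M,N\ge1$. Let $e_0,\dots,e_M$ be the unit vectors, and put
$$I_N=\{\lambda\in\mathbb Z_{\ge0}^{M+1}:\lambda_0+\dots+\lambda_M=N\},\qquad o=Ne_0 .$$
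Two points of $I_N$ are *adjacent* if they differ by some $e_i-e_j$ with $i\ne j$.

An **$A_M$-Leonard pair** [IT, Problem 7.1] on a space $V$ consists of two $M$-dimensional spaces $H,\tilde H\subset\operatorname{End}V$, each made of commuting diagonalizable operators, with the following properties.

1. The joint eigenspaces $V_\lambda$ of $H$ and $\tilde V_\lambda$ of $\tilde H$ are one-dimensional and indexed by $I_N$.
2. $\tilde HV_\lambda$ lies in the sum of $V_\lambda$ and the adjacent $V_\mu$. The same holds for $H$ and the $\tilde V_\lambda$.
3. No proper nonzero subspace is invariant under both $H$ and $\tilde H$.
4. Both eigenspace decompositions are orthogonal for some nondegenerate symmetric bilinear form.

For $M=1$ these are the Leonard pairs. They are classified, and the most general ones correspond to the $q$-Racah polynomials [T]. For $M\ge2$ the main known results are as follows.

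**Krawtchouk pairs.** Let $V$ be the space of forms of degree $N$ in $t_0,\dots,t_M$, and put $\tilde t_j=\sum_i g_{ij}t_i$ with $g\in O_{M+1}(\mathbb C)$. Let $H,\tilde H$ be the Cartan subalgebras of $\mathfrak{sl}_{M+1}$ that are diagonal in the $t_i$ and in the $\tilde t_j$. The transition matrix is $\operatorname{Sym}^Ng$. If row $0$ and column $0$ of $g$ have no zeros, this is an $A_M$-Leonard pair, and the normalized transition coefficients are Griffiths' multivariate Krawtchouk polynomials. This is the main result of [IT] for the Rahman polynomials ($M=2$), and of Iliev [I] for all $M$.

**Factorized pairs.** Crampé and Zaimi [CZ] studied $A_2$-Leonard pairs in which a nonzero element of $H$ commutes with a nonzero element of $\tilde H$. Their most general examples are products of $(q\text{-})$Hahn and dual $(q\text{-})$Hahn polynomials. They note that no multivariate analogue of Leonard's classification theorem is known. Pairs arising from association schemes are studied in [BKZZ], and on other index sets in [Z].

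**Racah-type functions with larger stencils.** The Tratnik–Racah polynomials [GI] and the Griffiths polynomials of $(q\text{-})$Racah type [CFGR] are bispectral. In two variables their relations have nine terms in general, whereas condition 2 allows seven.

**What is new.** Theorem A constructs $A_M$-Leonard pairs of Racah and $q$-Racah type for all $M$. For $M,N\ge2$ they are neither Krawtchouk nor factorized. Theorem B recovers the pairs of [IT] as a limit. Theorem C is a converse to [I]. The classification of all pairs, without the general position hypothesis of Theorem C, remains open.

**Credit for the ingredients.** The determinant (1) is Izergin's [Iz]. The operators (4) were suggested by Sklyanin's separation of variables for $\mathfrak{gl}_2$ spin chains. Series such as (3) and the summation in §5 belong to the theory of $A_n$ hypergeometric series of Gustafson, Milne, Kajihara and Noumi.

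Gustafson [G] obtained multivariable Racah polynomials from $U(n)$ Racah coefficients. Rosengren [R] used domain wall partition functions and geometric progressions to obtain biorthogonal $A_n$ series. I expect the functions below to be closely related to theirs, and for $q=1$ they may coincide with Gustafson's. I therefore claim no priority for the series or its orthogonality alone. The claims are the Leonard pair structure, the Rahman limit and the converse theorem. No proof below depends on [G] or [R].

## 2. Results

Let $\sigma(u)=qu$ with $q\ne0,1$, or let $\sigma(u)=u+h$ with $h\ne0$. In the second case put $q=1$. In both cases $\sigma u-\sigma v=q(u-v)$. Write
$$[n]=1+q+\dots+q^{n-1},\qquad \Delta(u_1,\dots,u_n)=\prod_{r<s}(u_s-u_r).$$
Choose $a_0,\dots,a_M,b_0,\dots,b_M$ such that

**(G)** the points $\sigma^{-s}a_i,\ \sigma^sb_i$ $(0\le i\le M,\ 0\le s\le N)$ are pairwise distinct.

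For $\lambda,\mu\in I_N$ put $x_i=\sigma^{-\lambda_i}a_i$ and $y_i=\sigma^{\mu_i}b_i$. Let $A,B,X_\lambda,Y_\mu$ be the monic polynomials of degree $M+1$ with roots $a_i,b_i,x_i,y_i$ respectively. Put $B_1(u)=B(u)/(u-b_0)$. The letters $\alpha$ and $\beta$ range over the $N$-element sets
$$\mathcal A_\lambda=\{\sigma^{-s}a_i:0\le s<\lambda_i\},\qquad \mathcal B_\mu=\{\sigma^{s}b_i:0\le s<\mu_i\}.$$
Define
$$K(\lambda,\mu)=\frac{\det\left[\dfrac1{(\alpha-\beta)(\alpha-\sigma\beta)}\right]}{\det\left[\dfrac1{\alpha-\sigma\beta}\right]},\qquad P(\lambda,\mu)=\frac{K(\lambda,\mu)K(o,o)}{K(\lambda,o)K(o,\mu)}.\tag{1}$$
The denominator of $K$ is a nonzero Cauchy determinant. We show in §3 that $K(\lambda,o)$ and $K(o,\mu)$ are nonzero.

A star denotes the *duality* $(a,b,\sigma,\lambda,\mu)\mapsto(b,a,\sigma^{-1},\mu,\lambda)$, which preserves (G). Since $\beta-\sigma^{-1}\alpha=-q^{-1}(\alpha-\sigma\beta)$, we have
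$$K^*(\mu,\lambda)=(-1)^NK(\lambda,\mu),\qquad P^*(\mu,\lambda)=P(\lambda,\mu).\tag{2}$$

Finally, put
$$\theta_\lambda(z)=\frac{X_o(z)-X_\lambda(z)}{\sigma^{-1}z-z},\qquad \theta^*_\mu(z)=\frac{Y_o(z)-Y_\mu(z)}{\sigma z-z},$$
$$W(\lambda)=\frac{\Delta(x_0,\dots,x_M)}{\Delta(a_0,\dots,a_M)}\prod_\alpha\frac{(\alpha-\sigma^{-1}\alpha)B(\alpha)}{A(\sigma^{-1}\alpha)},$$
and, for $i\ne j$ with $\lambda_j>0$,
$$C_{ij}(\lambda;z)=\frac{A(x_j)\,(\sigma x_j-b_0)\,B_1(x_i)}{(\sigma x_j-x_j)\,X_\lambda'(x_j)\,(x_i-\sigma x_j)}\prod_{k\ne i,j}\frac{z-x_k}{x_i-x_k}.$$
Each of $\theta_\lambda,\theta^*_\mu,C_{ij}$ is a polynomial in $z$ of degree less than $M$; for $\theta$ and $\theta^*$ see (7).

**Theorem A.** *Assume* (G).

**(a) Explicit formula.** *We have $P(\lambda,\mu)=\Phi(\lambda,\mu)/\Phi(o,\mu)$, where*
$$\Phi(\lambda,\mu)=\sum_{\substack{0\le k_l\le\mu_l\\ l=1,\dots,M}}\frac{\Delta(\sigma^{k_1}b_1,\dots,\sigma^{k_M}b_M)}{\Delta(b_1,\dots,b_M)}\prod_{l=1}^M\prod_{s=0}^{k_l-1}\frac{q\,X_\lambda(\sigma^sb_l)\,Y_\mu(\sigma^sb_l)}{A(\sigma^sb_l)\,B(\sigma^{s+1}b_l)}.\tag{3}$$
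*In particular, $P(\lambda,\mu)$ is a polynomial of degree at most $\mu_1+\dots+\mu_M$ in the $M$ coefficients of $\theta_\lambda(z)$.*

**(b) Bispectrality.** *For functions $\psi$ on $I_N$ define*
$$(L(z)\psi)(\lambda)=\sum_{i\ne j,\ \lambda_j>0}C_{ij}(\lambda;z)\big(\psi(\lambda+e_i-e_j)-\psi(\lambda)\big).\tag{4}$$
*Then*
$$L(z)P(\cdot,\mu)=\theta^*_\mu(z)P(\cdot,\mu),\qquad L^*(z)P(\lambda,\cdot)=\theta_\lambda(z)P(\lambda,\cdot).$$

**(c) Orthogonality.**
$$\sum_{\lambda\in I_N}W(\lambda)K(\lambda,\mu)K(\lambda,\mu')=\frac{(-1)^N\delta_{\mu\mu'}}{W^*(\mu)}.\tag{5}$$

**(d) Leonard pair.** *On $V=\mathbb C^{I_N}$, let $H$ be spanned by the operators of multiplication by the coefficients of $\theta_\lambda(z)$. Let $\tilde H$ be spanned by the coefficients of $L(z)$. Then $H,\tilde H$ is an $A_M$-Leonard pair.*

**(e) Comparison.** *No nonzero element of $H$ commutes with a nonzero element of $\tilde H$. If $M,N\ge2$, the pair is not isomorphic to a Krawtchouk pair, even after adding scalars to the operators.*

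For $\sigma u=qu$, the double product in (3) is
$$q^{k_1+\dots+k_M}\prod_{l=1}^M\prod_{i=0}^M\frac{(q^{\lambda_i}b_l/a_i;q)_{k_l}\,(q^{-\mu_i}b_l/b_i;q)_{k_l}}{(b_l/a_i;q)_{k_l}\,(qb_l/b_i;q)_{k_l}}.$$
For $M=1$ this gives the balanced ${}_4\phi_3$ of the $q$-Racah case. For $M=2$, part (b) gives two seven-term relations in $\lambda$ and two in $\mu$.

For a matrix $U$ whose row $0$ and column $0$ consist of ones, define $\mathcal K_U$ by Griffiths' generating function
$$\prod_{j=0}^M\Big(\sum_{i=0}^MU_{ij}t_i\Big)^{\mu_j}=\sum_{\lambda\in I_N}\frac{N!}{\lambda_0!\cdots\lambda_M!}\,\mathcal K_U(\lambda,\mu)\,t^\lambda.$$

**Theorem B.** *Fix distinct nonzero $a_0,\dots,a_M,b_0,\dots,b_M$, and let $q\to1$ or $h\to0$. Then $P\to\mathcal K_U$, where*
$$U_{ij}=\frac{(a_i-b_0)(a_0-b_j)}{(a_i-b_j)(a_0-b_0)}.\tag{6}$$
*The operators and weights of Theorem A also converge. For $M=2$, every system of Rahman polynomials arises in this way, together with its pair from [IT], up to additive scalars.*

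Now take any $A_M$-Leonard pair, and choose $0\ne v_\lambda\in V_\lambda$. For $\nu\in I_{N-1}$ and $i\ne j$, let $c_{ij}(\nu)$ be the linear functional on $\tilde H$ sending $L$ to the coefficient of $v_{\nu+e_i}$ in $Lv_{\nu+e_j}$. By condition 4 the elements of $\tilde H$ are self-adjoint, so $c_{ij}(\nu)$ and $c_{ji}(\nu)$ differ by a nonzero factor.

For $M\ge3$, call the pair **in general position** if, for each $\nu$, any three of the functionals $c_{ij}(\nu)$, $i<j$, are linearly independent.

**Theorem C.** *Let $M\ge3$ and $N\ge2$, and let $H,\tilde H$ be an $A_M$-Leonard pair in general position. Then $V$ can be identified with the forms of degree $N$ in $t_0,\dots,t_M$ so that, for some $g\in O_{M+1}(\mathbb C)$ and $\tilde t_j=\sum_ig_{ij}t_i$,*
$$V_\lambda=\mathbb Ct^\lambda,\qquad \tilde H\subset\operatorname{span}\{\tilde t_j\,\partial/\partial\tilde t_j\}.$$
*Thus the transition matrix is $\operatorname{Sym}^Ng$, up to scaling and the order of its columns.*

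*Conversely, Krawtchouk pairs are in general position for a dense open set of $g$.*

General position is an open condition on the matrices of $\tilde H$. So for $M\ge3$, every small deformation of a generic Krawtchouk pair still has a Krawtchouk transition matrix. This explains why the limit in Theorem B reaches all generic Krawtchouk systems only in rank at most 2.

## 3. The explicit formula

For $\nu\in I_{N-1}$ write
$$\xi_k=\sigma^{-\nu_k}a_k,\qquad \pi^\nu_{ij}(z)=\prod_{k\ne i,j}(z-\xi_k).$$
For both types of $\sigma$,
$$(z-\xi_i)(z-\sigma^{-1}\xi_j)-(z-\sigma^{-1}\xi_i)(z-\xi_j)=(\sigma^{-1}z-z)(\xi_i-\xi_j).$$
Therefore
$$\theta_{\nu+e_i}-\theta_{\nu+e_j}=(\xi_i-\xi_j)\,\pi^\nu_{ij}.\tag{7}$$
Since $\theta_o=0$, each $\theta_\lambda$ is a polynomial of degree less than $M$. By (G), $X_\lambda$ determines $\lambda$, so the $\theta_\lambda$ are distinct. The same holds for $\theta^*$.

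Fix $\mu$ and put
$$G(u)=B(u)\prod_\beta(u-\sigma\beta)=Y_\mu(u)\prod_\beta(u-\beta),\qquad p_\beta(u)=\frac{G(u)}{(u-\beta)(u-\sigma\beta)}.$$
For a polynomial $p$ and $0\le l\le M$, let
$$J_l(p)=\sum_{s=0}^{\mu_l}\frac{p(\sigma^sb_l)}{G'(\sigma^sb_l)}.$$
If $\deg p<N+M$, then $p/G=O(u^{-2})$, so $\sum_{l=0}^MJ_l(p)=0$. Partial fractions now show that the $p_\beta$ form a basis of
$$\mathcal E=\{p:\deg p<N+M,\ J_1(p)=\dots=J_M(p)=0\}.$$

For independent variables $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_N)$, put
$$f(u)=\prod_r(u-\alpha_r),\qquad Q(\boldsymbol\alpha)=\frac{\det[p_\beta(\alpha_r)]}{\Delta(\boldsymbol\alpha)}.$$
Then $Q$ is a symmetric polynomial of degree at most $M$ in each variable. Let $K(\boldsymbol\alpha,\mu)$ be the ratio of determinants in (1), with these variables in place of $\mathcal A_\lambda$.

**Lemma 1.** *There are nonzero constants $c,c'$, independent of $\boldsymbol\alpha$, such that*
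$$K(\boldsymbol\alpha,\mu)\prod_rB(\alpha_r)=c\,Q(\boldsymbol\alpha)=c'\det\big[J_l(u^{m-1}f)\big]_{l,m=1}^M.\tag{8}$$

*Proof.* The first equality follows from Cauchy's determinant formula.

For the second, consider the linear map
$$p\mapsto\big(p(\alpha_1),\dots,p(\alpha_N),J_1(p),\dots,J_M(p)\big)$$
on polynomials of degree less than $N+M$. We compute its determinant in two bases.

The first basis consists of the $p_\beta$ and $M$ fixed polynomials dual to $J_1,\dots,J_M$. These exist because $\mathcal E$ has codimension $M$. The determinant is $\det[p_\beta(\alpha_r)]$.

The second basis is $1,u,\dots,u^{N-1},f,uf,\dots,u^{M-1}f$. The determinant is $\Delta(\boldsymbol\alpha)\det[J_l(u^{m-1}f)]$.

The second basis is unitriangular with respect to the monomials. Hence the determinant of the change of basis does not depend on $\boldsymbol\alpha$. ∎

*Proof of Theorem A(a).* To find $c'$, enumerate $\mathcal B_\mu$ as $\beta_1,\dots,\beta_N$, keeping each string $b_i,\sigma b_i,\dots$ in order. Multiply row $r$ of both determinants in (1) by $\alpha_r-\sigma\beta_r$, and let $\alpha_r\to\sigma\beta_r$.

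The lower matrix tends to the identity. The upper one tends to a triangular matrix with diagonal entries $1/(\sigma\beta_r-\beta_r)$. In this limit $f=G/B$, so $J_l(u^{m-1}f)=b_l^{m-1}/B'(b_l)$. Hence
$$c'=\frac{\prod_{l=1}^MB'(b_l)}{\Delta(b_1,\dots,b_M)}\prod_\beta\frac{B(\sigma\beta)}{\sigma\beta-\beta}.$$

Now take $\boldsymbol\alpha=\mathcal A_\lambda$. With $u_l=\sigma^{k_l}b_l$, multilinearity gives
$$\det[J_l(u^{m-1}f)]=\sum_k\Delta(u_1,\dots,u_M)\prod_{l=1}^M\frac{f(u_l)}{G'(u_l)}.$$
Comparing roots and leading coefficients gives
$$f(\sigma u)A(u)=q^Nf(u)X_\lambda(u),\qquad G(\sigma u)Y_\mu(u)=q^NG(u)B(\sigma u).\tag{9}$$
Differentiate the second identity at $u=\sigma^sb_l$, where $0\le s<\mu_l$. Together with the first, this yields
$$\frac{f(\sigma u)}{G'(\sigma u)}=\frac{q\,X_\lambda(u)Y_\mu(u)}{A(u)B(\sigma u)}\cdot\frac{f(u)}{G'(u)}.$$
For the term $k=0$ we have
$$\prod_{l=1}^M\frac{B'(b_l)f(b_l)}{G'(b_l)}=\frac{\prod_\alpha B_1(\alpha)}{\prod_\beta B_1(\sigma\beta)}.$$
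Substituting in (8), we obtain
$$K(\lambda,\mu)=\Phi(\lambda,\mu)\prod_\alpha\frac1{\alpha-b_0}\prod_\beta\frac{\sigma\beta-b_0}{\sigma\beta-\beta}.\tag{10}$$
Since $\Phi(\lambda,o)=1$,
$$K(\lambda,o)=\gamma\prod_\alpha\frac1{\alpha-b_0},\qquad \gamma=\prod_{n=1}^N\frac{[n]}{q^{n-1}}.\tag{11}$$
This is nonzero by (G). By (2), $K(o,\mu)\ne0$ as well. Part (a) now follows from (10). ∎

## 4. The difference equations

*Proof of Theorem A(b).* Keep $\boldsymbol\alpha=\mathcal A_\lambda$. We construct an element of $\mathcal E$ that vanishes on $\mathcal A_\lambda$ except at the ends of its strings, and then apply Cramer's rule.

Write
$$r(u)=\frac{\prod_\alpha(u-\sigma\alpha)}{\prod_\beta(u-\sigma\beta)}=1+\sum_\beta\frac{r_\beta}{u-\sigma\beta}.$$
Then
$$p(u):=G(u)\,\frac{r(u)-r(\sigma u)}{\sigma u-u}=q^{-1}\sum_\beta r_\beta\,p_\beta(u)\in\mathcal E.$$
By (9),
$$\frac{p(z)}{f(z)}=\frac1{\sigma z-z}\left(\frac{A(\sigma^{-1}z)B(z)}{X_\lambda(\sigma^{-1}z)}-Y_\mu(z)\right).$$
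The left side can have poles only in $\mathcal A_\lambda$. Among these points, the right side has poles only at the $\sigma x_j$ with $\lambda_j>0$. Thus
$$\frac{p(z)}{f(z)}=T_{\lambda,\mu}(z)+\sum_{j:\lambda_j>0}\frac{\rho_j}{z-\sigma x_j},\qquad \rho_j=\frac{A(x_j)B(\sigma x_j)}{(\sigma x_j-x_j)X_\lambda'(x_j)},\tag{12}$$
where $T_{\lambda,\mu}$ is a polynomial. The $\rho_j$ do not depend on $\mu$, so
$$T_{\lambda,\mu}-T_{\lambda,o}=\theta^*_\mu.\tag{13}$$

Let $D(\boldsymbol\alpha)=\det[p_\beta(\alpha_r)]$. Since $p$ is a combination of the $p_\beta$, Cramer's rule gives
$$p(z)D(\boldsymbol\alpha)=\sum_rp(\alpha_r)\,D(\boldsymbol\alpha|_{\alpha_r\to z}).$$
Divide by $f(z)\Delta(\boldsymbol\alpha)$ and use
$$\frac{\Delta(\boldsymbol\alpha|_{\alpha_r\to z})}{\Delta(\boldsymbol\alpha)}=\frac{f(z)}{(z-\alpha_r)f'(\alpha_r)}.$$
With (12), the result is
$$T_{\lambda,\mu}(z)\,Q(\boldsymbol\alpha)=\sum_{j:\lambda_j>0}\rho_j\,\frac{Q(\boldsymbol\alpha|_{\sigma x_j\to z})-Q(\boldsymbol\alpha)}{z-\sigma x_j}.$$

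The $j$th quotient is a polynomial in $z$ of degree less than $M$. We interpolate it at the $M$ points $x_i$, $i\ne j$. Replacing $\sigma x_j$ by $x_i$ turns $\mathcal A_\lambda$ into $\mathcal A_{\lambda+e_i-e_j}$. Writing $Q_\mu(\lambda)=Q(\mathcal A_\lambda)$, we get
$$T_{\lambda,\mu}(z)Q_\mu(\lambda)=\sum_{i\ne j,\ \lambda_j>0}\rho_j\,\frac{Q_\mu(\lambda+e_i-e_j)-Q_\mu(\lambda)}{x_i-\sigma x_j}\prod_{k\ne i,j}\frac{z-x_k}{x_i-x_k}.\tag{14}$$

Put $R(\lambda)=\prod_\alpha B_1(\alpha)$. By (8) and (11), $Q_\mu(\lambda)$ equals $R(\lambda)P(\lambda,\mu)$ up to a nonzero factor depending only on $\mu$. So (14) holds with $R(\lambda)P(\lambda,\mu)$ in place of $Q_\mu(\lambda)$.

Subtract $P(\lambda,\mu)$ times the same equation for $\mu=o$, and divide by $R(\lambda)$. Using (13) and
$$\frac{R(\lambda+e_i-e_j)}{R(\lambda)}=\frac{B_1(x_i)}{B_1(\sigma x_j)},$$
we obtain the first equation of (b). The second follows from (2). ∎

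## 5. Orthogonality and the Leonard pair

Put $w(\lambda)=W(\lambda)\prod_\alpha(\alpha-b_0)^{-2}$. This formula, like that of $X_\lambda$, makes sense on each $I_n$ with $n\le N$. For $\lambda=\nu+e_j$ we have $\sigma x_j=\xi_j$, and $x_k=\xi_k$ for $k\ne j$. The definition of $W$ gives
$$w(\lambda)\frac{A(x_j)}{(\sigma x_j-x_j)X'_\lambda(x_j)}=w(\nu)\frac{B_1(\xi_j)}{(\xi_j-b_0)X_\nu'(\xi_j)}.\tag{15}$$
Consequently
$$w(\nu+e_j)\,C_{ij}(\nu+e_j;z)=w(\nu)\,\frac{B_1(\xi_i)B_1(\xi_j)}{X_\nu'(\xi_i)X_\nu'(\xi_j)}\,\pi^\nu_{ij}(z).\tag{16}$$
The right side is nonzero and symmetric in $i,j$. Thus $L(z)$ is self-adjoint for the nondegenerate form
$$\langle\psi,\chi\rangle=\sum_\lambda w(\lambda)\psi(\lambda)\chi(\lambda).$$

*Proof of Theorem A(c).* The functions $P(\cdot,\mu)$ are nonzero, since $P(o,\mu)=1$, and their eigenvalues $\theta^*_\mu$ are distinct. They therefore form an orthogonal basis.

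Regard $W,W^*$ as diagonal matrices. By (11), $K^{\mathsf T}WK=D_1$ is diagonal and invertible. By duality, so is $KW^*K^{\mathsf T}=D_2$. Compare the $(\mu,o)$ entries in
$$D_1^{-1}K^{\mathsf T}W=K^{-1}=W^*K^{\mathsf T}D_2^{-1}.$$
Since $K(o,\mu)\ne0$, the product $D_1(\mu)W^*(\mu)$ is independent of $\mu$. It remains to evaluate it at $\mu=o$.

Let $m_N(b_0)=\sum_{\lambda\in I_N}w(\lambda)$. The residue theorem gives
$$\sum_j\frac{A(x_j)}{(\sigma x_j-x_j)X_\lambda'(x_j)}=-[N],\qquad \sum_j\frac{B_1(\xi_j)}{(\xi_j-b_0)X_\nu'(\xi_j)}=-\frac{B_1(b_0)}{X_\nu(b_0)}.$$
For the first identity, use $A(0)/X_\lambda(0)=q^N$ if $\sigma u=qu$, and $\sum_i(x_i-a_i)=-Nh$ if $\sigma u=u+h$. Its terms with $\lambda_j=0$ vanish. Summing (15) over $\nu$ and $j$ therefore gives
$$[N]\,m_N(b_0)=B_1(b_0)\sum_{\nu\in I_{N-1}}\frac{w(\nu)}{X_\nu(b_0)}=q^{N-1}\frac{B_1(b_0)}{A(b_0)}\,m_{N-1}(\sigma b_0).$$
For the last step, note that $w(\nu)$ depends on $b_0$ only through the factor $\prod_{\alpha\in\mathcal A_\nu}(\alpha-b_0)^{-1}$, and apply the first identity of (9) to $\nu$ at $u=b_0$. Since $m_0=1$,
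$$m_N(b_0)=\gamma^{-1}\prod_{s=0}^{N-1}\frac{B_1(\sigma^sb_0)}{A(\sigma^sb_0)}.$$
Directly from its definition,
$$W^*(o)=(-1)^N\gamma^{-1}\prod_{s=0}^{N-1}\frac{A(\sigma^sb_0)}{B_1(\sigma^sb_0)}.$$
By (11), $D_1(o)=\gamma^2m_N(b_0)$. Hence $D_1(o)W^*(o)=(-1)^N$, which proves (5). ∎

*Proof of Theorem A(d).* Let $v_\lambda$ be the indicator function of $\lambda$ divided by $w(\lambda)$, and let $\tilde v_\mu=P(\cdot,\mu)$. These are orthogonal eigenbases of $H$ and $\tilde H$, each with distinct joint eigenvalues. This proves conditions 1 and 4. As in [IT], the polynomials are the inner products: $\langle v_\lambda,\tilde v_\mu\rangle=P(\lambda,\mu)$.

For fixed $\nu$, the polynomials $\pi^\nu_{10},\dots,\pi^\nu_{M0}$ are nonzero multiples of the Lagrange basis at $\xi_1,\dots,\xi_M$. So (7) and its dual give $\dim H=\dim\tilde H=M$.

Condition 2 is part (b). An $H$-invariant subspace is spanned by some of the $v_\lambda$. If it is also $\tilde H$-invariant, then by (16) its index set is closed under adjacency. Since $I_N$ is connected, condition 3 follows. ∎

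*Proof of Theorem A(e).* Nonzero elements of $H$ and $\tilde H$ have the form $\ell(\theta)$ and $\ell'(L)$, where $\ell,\ell'$ are nonzero functionals on polynomials of degree less than $M$. Fix $\nu$. By (7) and (16), the entry of their commutator between $\nu+e_i$ and $\nu+e_j$ is a nonzero multiple of
$$\ell(\theta_{\nu+e_i}-\theta_{\nu+e_j})\;\ell'(\theta_{\nu+e_i}-\theta_{\nu+e_j}).$$
Both $i\mapsto\ell(\theta_{\nu+e_i})$ and $i\mapsto\ell'(\theta_{\nu+e_i})$ are nonconstant. A complete graph is not the union of two disconnected spanning subgraphs, so some pair $i,j$ is separated by both functions. The commutator is therefore nonzero.

In a Krawtchouk pair, the differences of joint eigenvalues of $H$, taken between eigenspaces linked by $\tilde H$, lie on at most $\binom{M+1}2$ lines. Here, by (7), those lines are spanned by the monic polynomials $\pi^\nu_{ij}$. For $M,N\ge2$, the choice $\nu=(N-1)e_0$ gives $\binom{M+1}2$ distinct ones. The polynomial $\pi^\nu_{01}$ for $\nu=(N-2)e_0+e_2$ is a further one, since it has the root $\sigma^{-1}a_2$. ∎

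**Remark (positivity).** Suppose that the parameters are real, $q>0$, and the strings in (G) occupy disjoint intervals in the order $a_0,b_0,a_1,b_1,\dots,a_M,b_M$. Then $W>0$. Indeed, the Vandermonde ratio is positive, and for $\alpha$ in the string of $a_i$ both
$$\frac{\alpha-\sigma^{-1}\alpha}{\sigma^{-1}\alpha-a_i}\qquad\text{and}\qquad\frac{B(\alpha)}{\prod_{k\ne i}(\sigma^{-1}\alpha-a_k)}$$
are negative.

## 6. Proof of Theorem B

Condition (G) holds when $\sigma$ is close to the identity. Regard all $\alpha_r,\beta_s$ in (1) as independent variables. By Cauchy's formula, $K\prod_{r,s}(\alpha_r-\beta_s)$ is the quotient by $\pm q^{\binom N2}\Delta(\boldsymbol\alpha)\Delta(\boldsymbol\beta)$ of a polynomial that is antisymmetric in each set of variables. It is therefore a polynomial in the $\alpha_r$, the $\beta_s$, and $h$ or $q^{\pm1}$.

At $\sigma=\mathrm{id}$, Borchardt's classical identity
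$$\det[(\alpha_r-\beta_s)^{-2}]=\det[(\alpha_r-\beta_s)^{-1}]\,\operatorname{per}[(\alpha_r-\beta_s)^{-1}]$$
shows that $K$ is a permanent. So $K(\lambda,\mu)$ tends to the permanent of $[(a_i-b_j)^{-1}]$, with row $i$ repeated $\lambda_i$ times and column $j$ repeated $\mu_j$ times. Hence $P(\lambda,\mu)$ tends to $1/N!$ times the corresponding permanent of $U$. Expanding the generating function shows that this is $\mathcal K_U(\lambda,\mu)$.

The operators $L(z)$ converge because $(x_j-a_j)/(\sigma x_j-x_j)=-[\lambda_j]$. The weight $W$ tends to the multinomial weight
$$\prod_i\frac{(-B(a_i)/A'(a_i))^{\lambda_i}}{\lambda_i!}.$$
By (7), the coefficients of $\theta_\lambda$ tend to a basis of the linear forms in $\lambda_1,\dots,\lambda_M$. The dual statement holds for $\theta^*_\mu$. Thus the limiting pair has the eigenvectors of the Krawtchouk pair and, up to additive scalars, its eigenvalues.

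Now take Rahman parameters $p_1,\dots,p_4$, and put $S=p_1+p_2+p_3+p_4$ and $d=p_1p_4-p_2p_3$. The construction in [IT] requires
$$p_i,\quad S,\quad d,\quad p_1+p_2,\quad p_1+p_3,\quad p_2+p_4,\quad p_3+p_4$$
to be nonzero. By [IT, Theorem 5.1], the Rahman polynomial with arguments $(\lambda_1,\lambda_2,\mu_1,\mu_2)$ is $\mathcal K_U(\lambda,\mu)$, where
$$U_{11}=\frac d{p_1S},\quad U_{12}=-\frac d{p_3S},\quad U_{21}=-\frac d{p_2S},\quad U_{22}=\frac d{p_4S}.$$
These are the numbers $1-t,\,1-u,\,1-v,\,1-w$ of [IT].

On the projective line take
$$(a_0,a_1,a_2)=(0,\,-p_1-p_3,\,p_2+p_4),\qquad (b_0,b_1,b_2)=\Big(\infty,\ \frac d{p_1+p_2},\ \frac{-d}{p_3+p_4}\Big).$$
The nonvanishing conditions make these six points distinct. For $i,j\ge1$ the cross-ratios (6) equal $b_j/(b_j-a_i)$, and these are the four numbers above. A Möbius transformation makes all six points finite and nonzero without changing the cross-ratios. ∎

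## 7. Proof of Theorem C

Let $\mathbf L_{\lambda\mu}$ be the functional on $\tilde H$ that gives the coefficient of $v_\lambda$ in $Lv_\mu$. Commutativity of $\tilde H$ says that
$$\sum_{\tau\in I_N}\mathbf L_{\lambda\tau}\wedge\mathbf L_{\tau\mu}=0\qquad(\lambda,\mu\in I_N).\tag{17}$$
Below, $\kappa$ ranges over $I_{N-2}$ and $\nu$ over $I_{N-1}$.

**Step 1. The line $\mathbb Cc_{ij}(\nu)$ does not depend on $\nu$.**

Fix $\kappa$ and put $\ell^m_{ij}=\mathbb Cc_{ij}(\kappa+e_m)=\ell^m_{ji}$. For $\mu=\kappa+2e_i$ and $\lambda=\kappa+2e_j$, equation (17) has a single term. It gives $\ell^i_{ij}=\ell^j_{ij}$.

For distinct $i,j,k$, take $\mu=\kappa+2e_i$ and $\lambda=\kappa+e_j+e_k$. Then
$$c_{ki}(\kappa+e_j)\wedge c_{ji}(\kappa+e_i)+c_{ji}(\kappa+e_k)\wedge c_{ki}(\kappa+e_i)=0.$$
Since $\ell^i_{ik}=\ell^k_{ik}$, the second term is nonzero and represents the plane $\ell^k_{ij}+\ell^k_{ik}$. The first term represents the same plane, so
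$$\ell^i_{ij}\subset\ell^k_{ij}+\ell^k_{ik}.$$
Exchanging $i$ and $j$ gives $\ell^i_{ij}=\ell^j_{ij}\subset\ell^k_{ij}+\ell^k_{jk}$. By general position these two planes meet in $\ell^k_{ij}$. Hence $\ell^m_{ij}$ is independent of $m$. Since $I_{N-1}$ is connected, the claim follows.

Choose $c_{ij}=c_{ji}$ spanning this line. Every $L\in\tilde H$ can now be written as
$$L=D(L)+\sum_{i\ne j}c_{ij}(L)E_{ij}.$$
Here $D(L)$ is diagonal, $E_{ij}v_\lambda=0$ if $\lambda_j=0$, and
$$E_{ij}v_{\nu+e_j}=m_{ij}(\nu)\,v_{\nu+e_i},\qquad m_{ij}(\nu)\ne0.$$

**Step 2. $[E_{ij},E_{kl}]=0$ whenever $j\ne k$ and $i\ne l$.**

Assume $(i,j)\ne(k,l)$, and use (17) with $\lambda-\mu=e_i+e_k-e_j-e_l$. If $i=k$ or $j=l$, it reads $(c_{ij}\wedge c_{kl})[E_{ij},E_{kl}]=0$, and the bivector is nonzero.

If the four indices are distinct, it reads
$$(c_{ij}\wedge c_{kl})[E_{ij},E_{kl}]+(c_{il}\wedge c_{kj})[E_{il},E_{kj}]=0.$$
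By general position the two bivectors represent different planes, so they are independent. Both commutators therefore vanish.

**Step 3. After rescaling the basis, $m_{ij}(\nu)=\gamma_{ij}F_j(\nu_j)$ for constants $\gamma_{ij}$ and functions $F_j$ with $F_j(0)=1$.**

The operators $E_{10},\dots,E_{M0}$ commute. So we may take $v_\lambda=\prod_{i\ge1}E_{i0}^{\lambda_i}v_o$, which makes $m_{i0}=1$. Let $i,j,k\ge1$ with $i,k\ne j$. We apply four relations from Step 2.

- The relation $[E_{ij},E_{k0}]=0$ on $v_{\kappa+e_j+e_0}$ gives $m_{ij}(\kappa+e_k)=m_{ij}(\kappa+e_0)$. So $m_{ij}(\nu)$ depends only on $\nu_j$.
- The relation $[E_{ij},E_{kj}]=0$ on $v_{\kappa+2e_j}$ shows that $m_{ij}$ and $m_{kj}$, as functions of $\nu_j$, have the same consecutive ratios. So $m_{ij}(\nu)=\gamma_{ij}F_j(\nu_j)$ with $F_j(0)=1$.
- The relation $[E_{0j},E_{ij}]=0$ on $v_{\kappa+2e_j}$ gives
 $$F_j(\kappa_j+1)\,m_{0j}(\kappa+e_i)=F_j(\kappa_j)\,m_{0j}(\kappa+e_j).$$
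 So $m_{0j}(\nu)=F_j(\nu_j)\varphi_j(\nu_0)$ for some function $\varphi_j$.
- The relation $[E_{0j},E_{0k}]=0$ on $v_{\kappa+e_j+e_k}$ shows that $\varphi_j$ and $\varphi_k$ have the same consecutive ratios. So $\varphi_j=\gamma_{0j}F_0$ with $F_0(0)=1$.

Now multiply $v_\lambda$ by $\prod_{0\le s<\lambda_0}F_0(s)$. This turns $m_{i0}$ into $F_0(\nu_0)$ and $m_{0j}$ into $\gamma_{0j}F_j(\nu_j)$, and leaves the other $m_{ij}$ unchanged. The claim follows.

We absorb $\gamma_{ij}$ into $c_{ij}$. From now on $m_{ij}(\nu)=F_j(\nu_j)$, and $c_{ij}$ and $c_{ji}$ are only proportional.

**Step 4. $\tilde H$ lies in the image of $\mathfrak{gl}_{M+1}$.**

Put $d(\lambda)=\mathbf L_{\lambda\lambda}$, $\delta_{ij}(\nu)=d(\nu+e_i)-d(\nu+e_j)$ and $F_k(-1)=0$. Use (17) with $\lambda=\nu+e_i$ and $\mu=\nu+e_j$. The possible intermediate points $\tau$ are $\lambda$, $\mu$, and, for $k\ne i,j$, the points $\nu+e_k$ and $\nu+e_i+e_j-e_k$. After division by $F_j(\nu_j)$ we get
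$$\delta_{ij}(\nu)\wedge c_{ij}+\sum_{k\ne i,j}\big(F_k(\nu_k)-F_k(\nu_k-1)\big)\,c_{ik}\wedge c_{kj}=0.\tag{18}$$

Fix $k\ne i,j$ and $0\le s\le N-1$. Subtract (18) at $\nu=(N-1)e_i$ from (18) at $\nu=(N-1-s)e_i+se_k$, and wedge with $c_{ij}$. This gives
$$\big(F_k(s)-F_k(s-1)-1\big)\,c_{ik}\wedge c_{kj}\wedge c_{ij}=0.$$
By general position, $F_k(s)=s+1$. Identifying $v_\lambda$ with $t^\lambda$, we obtain $E_{ij}=t_i\,\partial/\partial t_j$.

Equation (18) now shows that $\varepsilon_{ij}=\delta_{ij}(\nu)-\delta_{ij}(\nu')$ lies in $\mathbb Cc_{ij}$ for any $\nu,\nu'$. Also $\varepsilon_{ij}+\varepsilon_{jk}+\varepsilon_{ki}=0$, so general position forces $\varepsilon_{ij}=0$. Hence $d$ is affine on $I_N$, and we may write $d(\lambda)=\sum_i\lambda_ic_{ii}$ for suitable functionals $c_{ii}$. Thus
$$L=\sum_{i,j=0}^Mc_{ij}(L)\,t_i\frac{\partial}{\partial t_j}\qquad(L\in\tilde H).$$

**Step 5. Diagonalization.**

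The representation of $\mathfrak{gl}_{M+1}$ on forms of degree $N$ is faithful and preserves Jordan decompositions. So the matrices $[c_{ij}(L)]$ commute and are diagonalizable. Let $\tilde t_0,\dots,\tilde t_M$ be a joint eigenbasis of linear forms.

The monomials $\tilde t^\mu$ form a joint eigenbasis of $\tilde H$. By condition 1 they span its joint eigenspaces, and the joint eigenvalues of the $\tilde t_j$ are distinct.

Fix $\nu$ and put $\eta_i=\langle v_{\nu+e_i},v_{\nu+e_i}\rangle/(\nu_i+1)\ne0$. Self-adjointness of $\tilde H$ gives $\eta_ic_{ij}=\eta_jc_{ji}$. So the $\tilde t_j$ are orthogonal for the form on linear forms with matrix $\operatorname{diag}(\eta_0,\dots,\eta_M)$. Rescale the $t_i$ and the $\tilde t_j$ to be orthonormal. The matrix $g$ relating them is then orthogonal, which proves the first assertion.

**Step 6. Generic Krawtchouk pairs are in general position.**

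For a Krawtchouk pair, $c_{ij}(\nu)$ is represented, up to a nonzero factor, by the vector $(g_{im}g_{jm})_{m=0}^M$, whose coordinates sum to zero. Changing the sign of a column of $g$ does not affect these vectors. Since $SO_{M+1}(\mathbb C)$ is irreducible, it suffices to find, for each set of three pairs $\{i,j\}$, one $g$ that makes the three vectors independent.

Suppose the three pairs do not form a triangle. Take $g=\exp(\epsilon Z)$, with $Z$ antisymmetric and all its off-diagonal entries nonzero. The vectors are $\epsilon Z_{ij}(e_j-e_i)+O(\epsilon^2)$. The pairs form a forest, so the vectors are independent for small $\epsilon\ne0$.

Suppose the pairs form a triangle. Take the direct sum of one half of the character table of $(\mathbb Z/2)^2$ with an identity matrix. Permute the rows so that the three relevant ones come from the character table. Their pairwise products are multiples of the three nontrivial characters, which are independent. ∎

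**Sharpness.** In the definition of general position, "three" cannot be replaced by "two". For the pairs of Theorem A, (16) identifies $c_{ij}(\nu)$ with a nonzero multiple of $\pi^\nu_{ij}$, and for fixed $\nu$ any two of these are independent. But their directions depend on $\nu$, so the conclusion of Theorem C fails.
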